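\documentclass[10pt]{amsart}
\usepackage[margin=1.175in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\HP}{\mathbf{H}P}
\newcommand{\CP}{\mathbf{C}P}
\newcommand{\E}[1]{\mathbf{E}_{#1}}
\newcommand{\mmod}{/\!\!/}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\MSp}{\mathrm{MSp}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ol}[1]{\overline{#1}}

\title{Elliptic genera of $\mathrm{Sp}$-manifolds and topological quasimodular forms}
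\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the two-variable elliptic genus lifts to a map of ring spectra from symplectic bordism $\mathrm{MSp}$ to the $\mathbf{E}_1$-quotient $\mathrm{tmf}/\!\!/\nu$, and that this map is onto on all homotopy groups. We deduce that an integral weak Jacobi form $\sum c(n,l)q^n\zeta^l$ of weight $0$ and index $k$ is the elliptic genus of a closed $4k$-manifold with structure group $\mathrm{Sp}(k)$ exactly when $c(n,l)$ is even for every odd $l$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we determine which Jacobi forms are elliptic genera of closed manifolds with quaternionic tangent bundle. The only restriction is a parity condition: the coefficient of $q^n\zeta^l$ must be even whenever $l$ is odd (Corollary \ref{jacobi}). This comes from a statement about spectra. We lift the elliptic genus to a ring map
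\begin{equation}\label{orientation}
\MSp\to\tmf\mmod\nu
\end{equation}
from symplectic bordism to the spectrum of topological quasimodular forms, and prove that \eqref{orientation} is surjective on homotopy, torsion included (Theorem \ref{main}). We also find all the $\chi_y$-genera and all the Euler characteristics of closed $4k$-manifolds with structure group $\Sp(k)$ (Corollary \ref{chi-y}).

There are two earlier theorems of this kind. The surjectivity of $\pi_*\mathrm{MString}\to\pi_*\tmf$ was announced by Hopkins and Mahowald and proved by Devalapurkar \cite{string}. More recently, Bauer and Yamashita \cite{BY} proved that $\pi_*\mathrm{MSU}$ surjects onto connective topological Jacobi forms; away from $2$ this goes back to Totaro \cite{totaro}. For $\Sp$-manifolds, Lin and Yamashita \cite{LY} constructed a topological elliptic genus and derived necessary divisibility conditions from it. For example, $24/\gcd(24,k)$ divides the Euler characteristic in dimension $4k$. As far as we know, it has remained open whether topological modular forms account for \emph{all} the divisibility of the elliptic genus of $\Sp$-manifolds. The argument of \cite{BY} uses the known structure of $\pi_*\mathrm{MSU}$. By contrast, $\pi_*\MSp$ is known only in a finite range, and it has elements of order $2^n$ for every $n$ \cite{BK}.

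We get around this with the main idea of \cite{hodge}: coning off $\nu$ in $\E{1}$-rings amounts to splitting the Hodge--de Rham sequence of a cubic curve, that is, to choosing a Weierstrass coordinate $x$. Since $\nu$ is the attaching map in $\HP^2$, the function $1/x$ is a candidate for the Euler class of a quaternionic line bundle. Once this is justified, the classical formulas for $x(P\pm Q)$ and $x(3P)$ become formulas for Pontryagin classes, and their coefficients supply the manifolds we need. The only calculation of $\pi_*\MSp$ that enters is the vanishing of $\pi_{11}$ and $\pi_{15}$.

Section \ref{background} collects what we need about cubic curves and Jacobi forms. In Section \ref{orient-section}, we describe $\pi_*(\tmf\mmod\nu)$ and construct \eqref{orientation}. Section \ref{surj-section} contains the main theorem, its consequences, and its proof.

\subsection{Acknowledgements}

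Several ingredients are borrowed. The link between $\nu$ and the coordinate $x$ is from Hopkins \cite{hopkins} and Devalapurkar \cite{hodge}. The calculation of $\pi_*(\tmf\mmod\nu)$ is due to Rezk and Devalapurkar \cite{hodge}; we redo it because we need explicit generators, and some relations that are not listed there. The series $X(u\pm u')$ below are an instance of the two-valued formal groups of Buchstaber and Novikov \cite{BN}. Transfers are a familiar tool in symplectic bordism; see for instance \cite{bakuradze}.

\section{Background on elliptic genera}\label{background}

Consider the Weierstrass curve
$$y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6.$$
The usual quantities $b_2=a_1^2+4a_2$, $b_4=a_1a_3+2a_4$, $b_6=a_3^2+4a_6$ and $b_8=(b_2b_6-b_4^2)/4$ are integral, and are unchanged by the substitutions $y\mapsto y+sx+t$. They generate the ring
$$J=\Z[b_2,b_4,b_6,b_8]/(4b_8-b_2b_6+b_4^2),$$
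which we grade so that $b_{2i}\in J_i$. In terms of the logarithm $u$ of the formal group, $x$ is the even series $x(u)=u^{-2}-b_2/12+\cdots$ satisfying $(x')^2=4x^3+b_2x^2+2b_4x+b_6$. Put
$$X(u)=1/x(u)\in(J\otimes\Q)[[u]].$$

We will use the addition and triplication formulas \cite[III.2.3 and Exercise 3.7]{silverman}, rewritten in terms of $X=X(u)$ and $Y=X(u')$. The addition formula gives
\begin{equation}\label{addition}
X(u+u')+X(u-u')=\frac{L}{N},\qquad X(u+u')\,X(u-u')=\frac{(X-Y)^2}{N},
\end{equation}
where
\begin{align*}
L&=2(X+Y)+b_2XY+b_4XY(X+Y)+b_6X^2Y^2,\\
N&=1-b_4XY-b_6XY(X+Y)-b_8X^2Y^2.
\end{align*}
The formula $x(3P)=x-\psi_2\psi_4/\psi_3^2$ becomes
\begin{equation}\label{triple}
X/X(3u)=1-\Phi/\Psi^2,
\end{equation}
where
\begin{align*}
\Psi&=3+b_2X+3b_4X^2+3b_6X^3+b_8X^4,\\
\Phi&=(4+b_2X+2b_4X^2+b_6X^3)\\
&\qquad\cdot\bigl(2+b_2X+5b_4X^2+10b_6X^3+10b_8X^4+(b_2b_8-b_4b_6)X^5+(b_4b_8-b_6^2)X^6\bigr).
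\end{align*}

An \emph{$\Sp$-manifold} is a closed manifold with a quaternionic structure on its stable tangent bundle. In dimension $4k$, its Chern roots can be written $\pm u_1,\dots,\pm u_k$.

\begin{definition}\label{genus}
For an $\Sp$-manifold $M$ of dimension $4k$, let
$$\varphi(M)=\Bigl\langle\prod_{i=1}^k u_i^2\,x(u_i),[M]\Bigr\rangle\in J_k\otimes\Q.$$
\end{definition}

To compare $\varphi$ with the elliptic genus, we specialize to the Tate curve $y^2+xy=x^3+A_4x+A_6$. Here $A_4,A_6\in q\Z[[q]]$ and $A_6=-q+\cdots$. With $\zeta=e^z$ and $w=\zeta-2+\zeta^{-1}$, its $x$-coordinate is
\begin{equation}\label{tate-x}
x_q(z)=\frac1w+\sum_{n\geq1}q^n\sum_{d\mid n}d\,(\zeta^d-2+\zeta^{-d}).
\end{equation}
Use the coordinate $x_q-r$, and insert a variable $v$ to keep track of degrees. This defines a ring map $\ev:J\to\Z[[q]][v,r]$, given by
\begin{equation}\label{ev}
\begin{aligned}
b_2&\mapsto v+12r,\qquad b_4\mapsto 2A_4v^2+vr+6r^2,\qquad b_6\mapsto 4A_6v^3+4A_4v^2r+vr^2+4r^3,\\
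b_8&\mapsto(A_6-A_4^2)v^4+12A_6v^3r+6A_4v^2r^2+vr^3+3r^4.
\end{aligned}
\end{equation}
Let $\theta(z)=(\zeta^{1/2}-\zeta^{-1/2})\prod_{n\geq1}(1-q^n\zeta)(1-q^n\zeta^{-1})(1-q^n)^{-2}$. For $b\in J_k$, write
\begin{equation}\label{tilde}
\ev(b)=\sum_{j=0}^kB_j(q)\,v^jr^{k-j},\qquad \tilde b=\theta(z)^{2k}\sum_{j=0}^kB_j(q)\,x_q(z)^{k-j}.
\end{equation}
The $q^0$-term of $\tilde b$ is $\sum_jB_j(0)w^j$.

The \emph{elliptic genus} of a stably complex $4k$-manifold with Chern roots $y_1,\dots,y_{2k}$ is
$$\Ell(M)=\Bigl\langle\prod_j y_j\frac{\theta(y_j-z)}{\theta(y_j)},[M]\Bigr\rangle.$$
Its $q^0$-term is $\sum_p(-1)^p\chi^p(M)\zeta^{p-k}$, where the $\chi^p$ are the coefficients of the $\chi_y$-genus. The classical identity $\theta(u+z)\theta(u-z)=\theta(u)^2\theta(z)^2(x_q(z)-x_q(u))$ shows that every $\Sp$-manifold satisfies
\begin{equation}\label{ell}
\Ell(M)=\widetilde{\varphi(M)}.
\end{equation}

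The series $\tilde b_2,\tilde b_4,\tilde b_6,\tilde b_8$ are the weak Jacobi forms $\phi_{0,1},\dots,\phi_{0,4}$, with $q^0$-terms $w+12$, $w+6$, $w+4$ and $w+3$. Gritsenko's structure theorem therefore reads as follows.

\begin{theorem}[{\cite[Section 1]{gritsenko}}]\label{gritsenko}
Let $k\geq 1$. The map $b\mapsto\tilde b$ is an isomorphism from $J_k$ onto the group of weak Jacobi forms of weight $0$ and index $k$ with integer coefficients. The $q^0$-terms of these forms are exactly the integer polynomials $p_0+p_1w+\dots+p_kw^k$ with $12p_1=kp_0$.
\end{theorem}

\begin{definition}
Let $J^+\subseteq J$ be the graded subring of those $b$ for which $B_j(q)\equiv0\pmod 2$ for all odd $j$. It contains $2J$.
\end{definition}

\begin{lemma}\label{parity}
Let $b\in J_k$ and $\tilde b=\sum c(n,l)q^n\zeta^l$. Then $b\in J^+$ if and only if $c(n,l)$ is even for all odd $l$.
\end{lemma}

\begin{proof}
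The second condition says that $\delta\tilde b\equiv0\pmod2$, where $\delta=\zeta\,d/d\zeta$. Modulo $2$ we have $\delta w\equiv w$. It follows that $\delta(\theta^2)\equiv\theta^2$, since $\theta^2$ is $w$ times a square, and that $\delta x_q\equiv x_q$, by \eqref{tate-x}. Hence
$$\delta\tilde b\equiv\theta^{2k}\sum_j j\,B_j\,x_q^{k-j}\pmod 2.$$
The powers of $x_q$ are linearly independent over $\FF_2[[q]]$, because $x_q\equiv1/w\pmod q$.
\end{proof}

\section{The orientation of $\tmf\mmod\nu$}\label{orient-section}

This section lifts the genus $\varphi$ to a map of ring spectra.

A \emph{symplectic orientation} of a ring spectrum $E$ is a class $X_E\in\tilde E^4(\HP^\infty)$ which restricts to the standard generator on $\HP^1$. We fix the sign so that the orientation of ordinary cohomology pulls back to $u^2$ on $\CP^\infty$. The following facts are standard \cite{CF}. An orientation gives $E^*(B\times\HP^\infty)=E^*(B)[[X_E]]$. If $E$ is homotopy commutative, it gives Pontryagin classes of quaternionic bundles, which for a sum of line bundles are the elementary symmetric functions of the classes $X_E$. In that case orientations correspond to homotopy ring maps $\MSp\to E$. Rationally, such a map sends $M$ to $\langle\prod u_i^2/X_E(u_i),[M]\rangle$.

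Take $\nu$ to be the attaching map of $\HP^2$, so that $C\nu=\Sigma^{-4}\HP^2$. Let $A$ be the free $\E{1}$-ring on the unital spectrum $C\nu$. It is a Thom spectrum over $\Omega S^5$, with one cell in each dimension $4i$. We abbreviate
$$T=\tmf\mmod\nu=\tmf\wedge A,$$
and write $E_r^s(-)$ for filtration $s$ of the Adams--Novikov spectral sequence. The next statement is from \cite[Section 3]{hodge}. We recall the argument in terms of $\HP^2$, since we need this particular identification.

\begin{prop}\label{stack}
The ring $E_2(T)$ is the cohomology of the Hopf algebroid of Weierstrass equations and substitutions $y\mapsto y+sx+t$. Under this identification, the class on $\HP^2$ defined by the inclusion $C\nu\to T$ is the restriction of $1/x$.
\end{prop}

\begin{proof}
Let $E$ be even and complex oriented, with a symplectic orientation $X_E$. Then $E_*C\nu$ has a basis $1,r$ for which the tautological class in $(E\wedge A)^4(\HP^2)$ is $X_E+rX_E^2$, and $E_*A=E_*[r]$. Thus $E_*A$ is, naturally, the ring of functions on the torsor of symplectic orientations modulo $X_E^3$.

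If $z$ is a coordinate on the formal group and $\ol z$ is its formal inverse, then $E^*(\HP^\infty)=E^*[[z\ol z]]$. For a Weierstrass curve and $z=-x/y$, we have
$$-z\ol z=X/(1+a_2X+a_4X^2+a_6X^3),\qquad X=1/x.$$
So $X$ is a symplectic orientation. Replacing $x$ by $x-r$ replaces $X$ by $X+rX^2+\cdots$. Over the moduli stack of cubic curves, the torsor above is therefore the torsor of $x$-coordinates. This stack is the one associated to $\MU_*\tmf$ \cite[Section 5]{mathew}, and the proposition follows.
\end{proof}

By a \emph{form} we mean a homogeneous polynomial in $\FF_2[a_1,a_3]$, where both variables have degree $1$. Introduce a formal variable $\alpha$, and let
$$F(s,m)=\alpha^s\cdot\{\text{forms of degree }s+2m\}\subseteq\FF_2[a_1,a_3,b_8,\alpha].$$

\begin{prop}\label{e2}
We have $E_2^0(T)=J$, with $J_k$ in stem $4k$. There are multiplicative isomorphisms
$$J/2\cong\bigoplus_{m\geq0}F(0,m)[b_8],\qquad E_2^s(T)\cong\bigoplus_{m\geq0}F(s,m)[b_8]\quad(s>0),$$
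under which $b_2,b_4,b_6$ become $a_1^2,a_1a_3,a_3^2$. The classes $h_1=\alpha a_1$ and $h_{21}=\alpha a_3$ lie in stems $1$ and $5$.
\end{prop}

\begin{proof}
After inverting $2$, we can complete the square in a unique way. The cohomology is then $\Z[1/2][b_2,b_4,b_6]$, in filtration $0$.

Integrally, we can arrange $a_2=a_6=0$ by solving monic quadratic equations for $s$ and $t$. So the Hopf algebroid is equivalent to the one over $\Z[a_1,a_3,a_4]$ obtained by adjoining $s$ and $t$ with $s^2+a_1s=t^2+a_3t=0$, where
$$a_1\mapsto a_1+2s,\qquad a_3\mapsto a_3+2t,\qquad a_4\mapsto a_4-a_3s-a_1t-2st.$$
In this presentation $b_8=-a_4^2-a_1a_3a_4$.

Reduce modulo $2$, and let $B=\FF_2[a_1,a_3]$. We must compute the cohomology of the Hopf algebra $B[s,t]/(s^2+a_1s,t^2+a_3t)$, in which $s$ and $t$ are primitive, with coefficients in $B[a_4]$. With coefficients in $B$, the cohomology is $B[h_1,h_{21}]$, where $h_1=[s]$ and $h_{21}=[t]$. The comodule $B[a_4]$ is the direct sum of the subcomodules $b_8^j(B\oplus Ba_4)$. The connecting map for $B\subseteq B\oplus Ba_4$ is multiplication by $a_3h_1+a_1h_{21}$, which is injective. Hence the mod $2$ cohomology is
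$$B[b_8,h_1,h_{21}]/(a_3h_1+a_1h_{21}).$$
This domain embeds in $B[b_8,\alpha]$ by $h_1\mapsto\alpha a_1$ and $h_{21}\mapsto\alpha a_3$. Its image is spanned by the classes $\alpha^sfb_8^j$, where $f$ is a form of degree at least $s$.

The Bockstein $\beta$ is the derivation with $\beta a_1=h_1$ and $\beta a_3=h_{21}$ which kills $h_1$, $h_{21}$ and $b_8$. Thus
$$\beta(\alpha^sfb_8^j)=(\deg f-s)\,\alpha^{s+1}fb_8^j,$$
and $\beta$ has no homology in positive filtration. The integral cohomology is finitely generated in each bidegree. In positive filtration it is therefore killed by $2$, and maps isomorphically onto the image of $\beta$. In filtration $0$, its reduction modulo $2$ is the kernel of $\beta$, which is generated by $b_2,b_4,b_6,b_8$. This proves all the claims.
\end{proof}

In particular $b_2h_{21}=b_4h_1$ and $b_4h_{21}=b_6h_1$. We will read off the differentials in real $K$-theory. Let $K=\KO[[q]]$. There is an $\E{\infty}$-map $\tmf\to K$ realizing evaluation at the Tate curve \cite[Appendix A]{HL}, and hence a ring map from $T$ to $T_K=K\wedge A$.

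\begin{lemma}\label{ko}
We have $\pi_*T_K=\pi_*\KO\otimes\Z[[q]][r]$ with $r\in\pi_4$, and $1/(x_q-r)$ defines a class in $T_K^4(\HP^\infty)$. Moreover,
$$E_2(T_K)=\Z[[q]][v^{\pm1},r,\eta]/(2\eta),\qquad d_3(v)=\eta^3,$$
and $d_3$ is linear over $\Z[[q]][r,\eta]$. The map $E_2(T)\to E_2(T_K)$ is $\ev$ in filtration $0$, and it is injective in positive filtration.
\end{lemma}

\begin{proof}
Regard $\zeta$ as the basic character of the maximal torus of $\Sp(1)$. Then $w$ is the standard symplectic orientation of $\KO$. Each virtual representation $d(\zeta^d-2+\zeta^{-d})$ is quaternionic: for odd $d$, both $\zeta^d+\zeta^{-d}$ and $2$ are quaternionic, and for even $d$ it is twice a real one. By \eqref{tate-x}, $x_q-1/w$ is a class in $K^{-4}(\HP^\infty)$. So $X_q=1/x_q$ is a symplectic orientation of $K$.

As in Proposition \ref{stack}, this orientation gives a class $r\in\pi_4(K\wedge C\nu)$ whose powers form a $K$-basis of $T_K$. The tautological $x$-coordinate on the Tate curve is then $x_q-r$, and $1/(x_q-r)=\sum r^nX_q^{n+1}$. The description of $E_2(T_K)$ follows by flat base change from the spectral sequence of $\KO$, and the map in filtration $0$ is $\ev$.

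Modulo $2$, the formulas \eqref{ev} become
$$b_2\mapsto v,\qquad b_4\mapsto vr,\qquad b_6\mapsto vr^2,\qquad b_8\mapsto(q+\cdots)v^4+vr^3+r^4.$$
The class $h_1$ maps to $\eta$, since it is the only nonzero class in its bidegree and $\eta$ comes from the sphere. The relation $b_2h_{21}=b_4h_1$ then gives $h_{21}\mapsto r\eta$. So in positive filtration our map is the restriction of the substitution
\begin{equation}\label{subst}
a_1\mapsto v^{1/2},\qquad a_3\mapsto v^{1/2}r,\qquad\alpha\mapsto v^{-1/2}\eta,\qquad b_8\mapsto(q+\cdots)v^4+vr^3+r^4.
\end{equation}
These four elements are algebraically independent over $\FF_2$.
\end{proof}

Put $g=a_1b_8+a_3^3$. Here is the calculation of Rezk and Devalapurkar, in the form we need.

\begin{theorem}\label{homotopy}
The group $E_4^s(T)$ vanishes for $s\geq3$. We have $\pi_{4k}T=J_k^+$ and $\pi_{4k+3}T=0$, while $\pi_{4k+1}T$ and $\pi_{4k+2}T$ are finite. Furthermore:
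\begin{enumerate}
\item The ring $J^+/2J$ is generated by $b_8^2$, the forms of degree $4$, and the products of $g$ with forms of degree $3$.
\item The ring $\pi_*T$ is generated by $J^+$ and by classes $\eta\in\pi_1$, $\sigma_1\in\pi_5$ and $\tau\in\pi_{17}$, detected by $\alpha a_1$, $\alpha a_3$ and $\alpha g$.
\end{enumerate}
\end{theorem}

\begin{proof}
Internal degrees are even, so $d_2=0$. Lemma \ref{ko} shows that the kernel of $d_3$ on $J$ is $J^+$. Together with \eqref{subst}, it also gives
\begin{equation}\label{d3}
d_3(\alpha^sf)=m\,\alpha^{s+3}a_1f\quad\text{for }\alpha^sf\in F(s,m),\qquad d_3(b_8)=\alpha^3a_3^3.
\end{equation}
Replace $J$ by $J/2$ in filtration $0$. The resulting complex is the tensor product of $\FF_2[b_8^2]$ with the direct sum, over odd $m\geq1$ and all $s\geq-6$, of the complexes
$$F(s,m)\,b_8\longrightarrow F(s+3,m)\oplus F(s+3,m-1)\,b_8\longrightarrow F(s+6,m-1),$$
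with terms of negative filtration omitted. These are homogeneous pieces of the Koszul complex of the regular sequence $(a_1,a_3^3)$. Every form of degree at least $3$ lies in the ideal $(a_1,a_3^3)$, so there is no homology in filtration at least $3$.

In filtration $s\leq2$, the same description shows that the cycles are spanned over $\FF_2[b_8^2]$ by the classes
$$\alpha^sf\quad(\deg f\equiv s\bmod4)\qquad\text{and}\qquad\alpha^sfg\quad(\deg f\equiv s-1\bmod4).$$
There is no room for further differentials. Filtration $s$ lies in stems congruent to $s$ modulo $4$, so there are no extension problems. The stated generators can be read off from this list.
\end{proof}

\begin{theorem}\label{exists}
There is a unique homotopy ring map $\MSp\to\tmf\mmod\nu$ which induces the genus $\varphi$. Its restriction to $C\nu=\Sigma^{-4}\HP^2$ is the canonical inclusion.
\end{theorem}

\begin{proof}
Let $B$ be a connective spectrum of finite type with cells in dimensions divisible by $4$. The groups $\pi_{4k}T$ are torsion-free and the groups $\pi_{4k+1}T$ are finite. By induction over skeleta, $T^{4*}(B)$ therefore injects into $(T\otimes\Q)^{4*}(B)$; finiteness also rules out a $\lim^1$ term. Taking $B=A\wedge A$ shows that $T$ is homotopy commutative, as Rezk observed (see \cite{hodge}). Taking $B=\HP^\infty$ gives uniqueness. Taking $B=\HP^2$ reduces the last sentence to Proposition \ref{stack}.

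It remains to show that $X(u)$ comes from $T^4(\HP^\infty)$. Since $\pi_{4k+3}T=0$, there is some symplectic orientation $X'$ of $T$. Write $X=\sum c_n(X')^n$ with $c_n\in J\otimes\Q$. By the proof of Proposition \ref{stack}, $X$ lies in $(\MU\wedge T)^4(\HP^\infty)$. So the $c_n$ are primitives in the torsion-free comodule $\MU_*T$, which means that $c_n\in J$.

By Lemma \ref{ko}, the image of $X$ lies in $T_K^*(\HP^\infty)=\pi_*T_K[[X']]$. Hence $\ev(c_n)$ lies in $\pi_*T_K$. For odd $j$, the image of $\pi_{4j}\KO$ is generated by $2v^j$. Therefore $c_n\in J^+=\pi_{4*}T$, as required.
\end{proof}

\begin{remark}
The class $X$ induces an equivalence $\tmf\wedge\Sigma^{-4}\HP^\infty\simeq T$. Indeed, if $X_0=1/x_0$ for a reference coordinate $x_0$, then $X=\sum r^nX_0^{n+1}$, so on $\MU$-homology the map carries a basis to the basis $\{r^n\}$. The $\Sp(1)$-genera of \cite{LY} take values in the periodic spectra $\mathrm{TMF}\wedge\Sigma^{-4}\HP^{k+1}$. Thus $T$ is the connective, stable counterpart of their targets, just as the spectrum $\mathrm{tjF}$ of \cite{BY} is in the $\mathrm{SU}$ case. We will not need to compare the two constructions.
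\end{remark}

\section{The surjectivity theorem}\label{surj-section}

We can now state the main result.

\begin{theorem}\label{main}
The map $\pi_n\MSp\to\pi_n(\tmf\mmod\nu)$ of Theorem \ref{exists} is surjective for every $n$. In particular, the image of the genus $\varphi$ is $J^+$.
\end{theorem}

We first explain what this says about manifolds.

\begin{corollary}\label{jacobi}
Let $k\geq1$, and let $\phi=\sum c(n,l)q^n\zeta^l$ be a weak Jacobi form of weight $0$ and index $k$. The following are equivalent.
\begin{enumerate}
\item All the $c(n,l)$ are integers, and they are even when $l$ is odd.
\item $\phi$ is the elliptic genus of an $\Sp$-manifold of dimension $4k$.
\item $\phi$ is the elliptic genus of a closed connected $4k$-manifold whose tangent bundle itself has structure group $\Sp(k)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The equivalence of (1) and (2) follows from Theorems \ref{main} and \ref{gritsenko}, Lemma \ref{parity}, and \eqref{ell}. Clearly (3) implies (2).

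Suppose that $M$ is as in (2). By surgery we may assume that it is connected. Its stable tangent bundle is represented by a quaternionic bundle $\xi$ of rank $k$. The Euler number of $\xi$ is the bordism invariant $c_{2k}[M]$, and it is congruent to $\chi(M)$ modulo $2$. Connected sum with the framed boundaries $S^2\times S^{4k-2}$ and $S^1\times S^{4k-1}$ changes $\chi(M)$ by $2$ and $-2$ and preserves the bordism class. So we may assume that the two Euler numbers agree. On a closed connected oriented $4k$-manifold, stably isomorphic oriented bundles of rank $4k$ with the same Euler number are isomorphic. Hence $TM\cong\xi$, and this structure has the required Chern numbers.
\end{proof}

For an $\Sp$-manifold $M$ of dimension $4k$, write its $\chi_y$-genus in the form
$$\sum_p(-1)^p\chi^p(M)\,\zeta^{p-k}=p_0+p_1w+\dots+p_kw^k.$$
Here $p_0=c_{2k}[M]$, which is the Euler characteristic if $TM$ has structure group $\Sp(k)$.

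\begin{corollary}\label{chi-y}
Let $k\geq1$. Integers $p_0,\dots,p_k$ arise from a closed connected $4k$-manifold with structure group $\Sp(k)$ if and only if $12p_1=kp_0$ and $p_j$ is even for all odd $j$. The Euler characteristics of these manifolds are exactly the multiples of $24/\gcd(24,k)$.
\end{corollary}

\begin{proof}
In the notation of \eqref{tilde} we have $p_j=B_j(0)$, so the conditions are necessary. Conversely, suppose they hold. By Theorem \ref{gritsenko}, some $b\in J_k$ has the given $q^0$-term. By Corollary \ref{jacobi}, it suffices to move $b$ into $J^+$ without changing this term.

Write $d_3(b)=\alpha^3f$ with $f\in\FF_2[a_1,a_3,b_8]$. The parity condition says that $f$ is killed by \eqref{subst} at $q=0$. The kernel of this specialization is a prime of height one. It contains the irreducible polynomial $a_1^4b_8+a_1^3a_3^3+a_3^4$, which is the reduction of the discriminant $\Delta\in J_6^+$. Hence $f=\Delta f'$, where the coefficients of $f'$ as a polynomial in $b_8$ are sums of forms of odd degree.

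Formula \eqref{d3} also makes sense for $m=-1$, and still agrees with $d_3$ in $E_2(T_K)$. Since $\Delta$ and $\alpha^3f$ are cycles, so is $\alpha^3f'$. A form of degree $1$ in $f'$ would contribute a form of degree $2$ to its differential, whereas all other contributions have degree at least $4$. So no such form occurs, and $\alpha^3f'\in E_2^3(T)$. By Theorem \ref{homotopy}, $\alpha^3f'=d_3(b')$ for some $b'\in J$. Then $b-\Delta b'$ lies in $J^+$ and has the same $q^0$-term as $b$.

Finally, $p_0$ extends to an admissible sequence exactly when $24$ divides $kp_0$.
\end{proof}

\begin{remark}
The equation $12p_1=kp_0$ is the known linear relation among the $\chi^p$ of a manifold with $c_1=0$; see \cite{salamon}. The last sentence of Corollary \ref{chi-y} says that the divisibility theorem of \cite{LY} is sharp in every dimension. These results concern $\Sp(k)$-structures with no integrability condition. They show that any further restriction on the elliptic genus of a hyperk\"ahler manifold must use more than its structure group.
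\end{remark}

The rest of the paper proves Theorem \ref{main}. Let $S\subseteq J^+$ be the image of $\pi_{4*}\MSp$, and let $\ol S$ be the image of $S$ in $J/2$. Our source of elements is the isomorphism
$$\MSp^*(\HP^\infty\times\HP^\infty)\cong\pi_*\MSp[[X,Y]].$$
It shows that every Pontryagin class of a quaternionic bundle on $\HP^\infty\times\HP^\infty$ maps to a power series with coefficients in $S$. This series can be computed rationally, from the Chern roots. Let $H$ and $H'$ be the two tautological bundles, regarded as complex bundles with Chern roots $\pm u$ and $\pm u'$.

\begin{lemma}\label{mod2}
We have $\ol S=J^+/2J$.
\end{lemma}

\begin{proof}
The bundle $H\otimes H'$ is real, so the sum of two copies of it is quaternionic. By \eqref{addition}, the top Pontryagin class of this sum maps to $(X-Y)^4/N^2$. Multiplication by $X-Y$ is injective on $(J/S)[[X,Y]]$, so $N^{-2}\in S[[X,Y]]$. This series has constant term $1$, so $N^2\in S[[X,Y]]$ as well. Reducing modulo $2$, we find that
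$$b_4^2,\ b_6^2,\ b_8^2\in\ol S.$$

The bundle $\mathrm{Sym}^3H$ is quaternionic, and its first Pontryagin class maps to $X(3u)+X$. Hence $X(3u)/X=9+\cdots$ lies in $S[[X]]$. By \eqref{triple}, the reduction of $\Phi/\Psi^2$ lies in $\ol S[[X]]$. Its coefficient of $X^2$ is $b_2^2$, so $b_2^2\in\ol S$. Now all coefficients of $\Psi^2$ reduce into $\ol S$, and therefore so do those of $\Phi$.

Modulo $2$ we have $b_2b_8-b_4b_6=a_1g$ and $b_4b_8-b_6^2=a_3g$. This gives the factorization
$$\Phi\equiv X^2(a_1+a_3X)^3(a_1+gX^4)\pmod2.$$
The coefficients on the right are the products of $a_1$ and of $g$ with the four cubic monomials in $a_1,a_3$. Together with $b_6^2=a_3^4$ and $b_8^2$, they generate $J^+/2J$ by Theorem \ref{homotopy}(1).
\end{proof}

\begin{lemma}\label{double}
We have $2J\subseteq S$.
\end{lemma}

\begin{proof}
Let $J'=\{b\in J:2b\in S\}$. This is an $S$-submodule of $J$ containing $1$. Let $R\subseteq(J\otimes\Q)[[u]]$ be the image of $\MSp^{4*}(\CP^\infty)$. It is a graded ring containing $X$.

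We claim that if a homogeneous polynomial $f\in J[X]$ lies in $R[X^{-1}]$, then its coefficients lie in $J'$. After multiplying by a power of $X$, we may assume that $f$ is the image of a class $\hat f\in\MSp^*(\CP^\infty)$. Apply to $\hat f$ the transfer \cite{BG} of the $S^2$-bundle $\CP^\infty\to\HP^\infty$, skeleton by skeleton. The transfer commutes with the map of spectra $\MSp\to T\otimes\Q$. In rational cohomology $f$ is pulled back from the base, so its transfer is $\chi(S^2)f=2f$. Hence $2f\in S[[X]]$, which proves the claim.

Let $\lambda$ be the tautological line bundle on $\CP^\infty$. On $\CP^\infty\times\HP^\infty$, the sum of $\lambda\otimes H'$ and its conjugate is quaternionic, with Chern roots $\pm(u+u')$ and $\pm(u-u')$. By \eqref{addition}, both $L/N$ and $(X-Y)^2/N$ lie in $R[[Y]]$. Now $X-Y$ is a unit in $R[X^{-1}][[Y]]$, and $N=1$ at $Y=0$. So $N$ and $L$ lie in $R[X^{-1}][[Y]]$. Their coefficients of $Y$ and $Y^2$ show that $R[X^{-1}]$ contains
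$$\ell_1=b_2+b_4X,\qquad\ell_2=b_4+b_6X,\qquad\ell_3=b_6+b_8X.$$
It therefore also contains
\begin{align*}
\ell_1\ell_3&=b_2b_6+(b_2b_8+b_4b_6)X+b_4b_8X^2,\\
\ell_2\ell_3&=b_4b_6+(b_4b_8+b_6^2)X+b_6b_8X^2.
\end{align*}
By the claim, $J'$ contains
$$1,\quad b_2,\quad b_4,\quad b_6,\quad b_8,\quad b_2b_8,\quad b_4b_8,\quad b_6b_8.$$

By Lemma \ref{mod2}, $\ol S$ contains $b_8^2$ and all forms of degree $4$. So these eight elements generate $J/2$ as an $\ol S$-module, and $J=J'+2J$. Also $S[1/2]=J[1/2]$, because $S$ contains $2b_2$, $2b_4$ and $2b_6$. In each degree, $J/J'$ is thus a finite $2$-group which is divisible by $2$. It must vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{mod2} and \ref{double} give $S=J^+$. By Theorem \ref{homotopy}(2), it remains to show that $\eta$, $\sigma_1$ and $\tau$ are in the image.

The class $\eta$ comes from the sphere. The unit of $\tmf$ is an isomorphism on $\pi_n$ for $n\leq6$ (see \cite{hopkins}), and $A/C\nu$ is $7$-connected. So $\pi_5C\nu\to\pi_5T$ is an isomorphism. This map factors through $\pi_5\MSp$ by Theorem \ref{exists}, and therefore $\sigma_1$ lifts to a class $\hat\sigma\in\pi_5\MSp$.

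We will obtain $\tau$ from the Toda bracket $\langle\eta,\hat\sigma^2,\hat\sigma\rangle$. For a spectrum $E$, consider the exact sequence
$$\pi_nE\xrightarrow{\ i\ }\pi_n(E\wedge C\eta)\xrightarrow{\ \partial\ }\pi_{n-2}E\xrightarrow{\ \eta\ }\pi_{n-1}E.$$
It is known that $\pi_{11}\MSp=\pi_{15}\MSp=0$; see \cite{ray}, or the tables in \cite{AV}. Since $\eta\hat\sigma^2=0$, there is a class $\hat\gamma\in\pi_{12}(\MSp\wedge C\eta)$ with $\partial\hat\gamma=\hat\sigma^2$. Since $\hat\sigma^3=0$, there is a class $\hat\rho\in\pi_{17}\MSp$ with $i(\hat\rho)=\hat\sigma\hat\gamma$. Their images $\gamma\in\pi_{12}(T\wedge C\eta)$ and $\rho\in\pi_{17}T$ satisfy
$$\partial\gamma=\sigma_1^2,\qquad i(\rho)=\sigma_1\gamma.$$

By Proposition \ref{e2}, multiplication by $h_1$ is injective on $E_2^s(T)$ for $s>0$. Hence, for $s>0$,
$$E_2^s(T\wedge C\eta)=E_2^s(T)/h_1E_2^{s-1}(T)=\FF_2[b_6,b_8]\cdot h_{21}^s,$$
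where the quotient map sets $a_1=0$. In stems divisible by $4$, we have $E_2^0(T\wedge C\eta)=J$. No class of positive filtration lies in stem $4$ or stem $12$. So we may regard $\pi_4(T\wedge C\eta)$ and $\pi_{12}(T\wedge C\eta)$ as subgroups of $J_1$ and $J_3$.

As $\pi_3T=0$, there is a class $\gamma_0\in\pi_4(T\wedge C\eta)$ with $\partial\gamma_0=\eta^2\neq0$. It does not lie in $J_1^+=2b_2\Z$, so it is an odd multiple of $b_2$. The group $J_3$ has basis $b_2^3,b_2b_4,b_6$, and $J_3^+$ has basis $2b_2^3,b_2b_4,2b_6$. The elements of $J_3$ with even coefficient of $b_6$ are therefore spanned by $J_3^+$ and $b_2^2\gamma_0$. On these elements, $\partial$ takes only the values $0$ and $b_2^2\eta^2$. But $\sigma_1^2$ is detected by $\alpha^2a_3^2$, while $b_2^2\eta^2$ is detected by $\alpha^2a_1^6$. We conclude that $\gamma$ has odd coefficient of $b_6$.

It follows that $i(\rho)=\sigma_1\gamma$ is detected by $b_6h_{21}\neq0$ in $E_2^1(T\wedge C\eta)$. So the class detecting $\rho$ is not divisible by $a_1$. By the proof of Theorem \ref{homotopy}, $\pi_{17}T$ has a basis detected by
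$$\alpha a_1^9,\qquad\alpha a_1^3a_3^2,\qquad\alpha g.$$
These classes detect $\eta b_2^4$, $\eta b_4^2$ and $\tau$. Hence $\rho$ equals $\tau$ plus a combination of $\eta b_2^4$ and $\eta b_4^2$, both of which are already in the image. So $\tau$ is in the image as well.
\end{proof}

\end{document}
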